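\documentclass[11pt,english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{oss}[teo]{Remark}
\newtheorem{defn}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\de}{\partial_c}
\DeclareMathOperator{\Diam}{diam}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Subordination theorems for slice regular functions over quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
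The Subordination Principle is the form taken by the Schwarz Lemma when the target is an arbitrary conformal image of the disc. Its classical proof is not available for slice regular functions, which are preserved neither by composition nor by inversion.

We prove that if $f$ is an injective slice regular function on the quaternionic unit ball $\B$, and $g$ is any slice regular function with $g(\B)\subseteq f(\B)$ and $g(0)=f(0)$, then $|\de g(0)|\le|\de f(0)|$, and $g=f$ if the two derivatives coincide. The same holds on every bounded symmetric slice domain. We deduce the uniqueness and the extremal property of Riemann maps, with no symmetry assumption on the image, and the Loewner-Rogosinski coefficient estimates for convex images. Finally, we show that the classical estimates away from the origin break down: the inclusion $g(r\B)\subseteq f(r\B)$ can fail, and the Landau-Toeplitz Theorem is false for the Euclidean diameter.
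\end{abstract}

\section{Introduction}

How does the shape of the image of a holomorphic function control the function itself? When the image lies in a disc, the answer is the Schwarz Lemma. For general shapes it is the following principle, which goes back to Lindel\"of (see \cite{Duren}).

\begin{teo}[Subordination Principle]\label{classical}
Let $f$ and $g$ be holomorphic in the unit disc $\D\subset\cc$, with $f$ injective, $g(0)=f(0)$ and $g(\D)\subseteq f(\D)$. Then
\begin{equation}\label{c1}
g(r\D)\subseteq f(r\D)
\end{equation}
for all $r\in(0,1)$, and
\begin{equation}\label{c2}
|g'(0)|\le|f'(0)|.
\end{equation}
Moreover, $g'(0)=f'(0)$ only if $g=f$.
\end{teo}

\noindent This is the statement that makes the Riemann map unique, identifies it as the solution of an extremal problem, and makes the conformal radius a monotone function of the domain. Its proof consists in applying the Schwarz Lemma to $f^{-1}\circ g$. A second way of bringing the shape of the image into play is due to Landau and Toeplitz, \cite{LT,Poggi}.

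\begin{teo}[Landau-Toeplitz]
If $f$ is holomorphic in $\D$ and $\Diam f(\D)=2$, then $\Diam f(r\D)\le 2r$ for all $r\in(0,1)$, and $|f'(0)|\le1$.
\end{teo}

For the slice regular functions of Gentili and Struppa, \cite{GS,libro}, neither $f^{-1}$ nor a composition is slice regular in general, and the geometric theory has had to work around this fact. Self-maps of the unit ball $\B$ of the quaternions $\HH$ are well understood: they satisfy the Schwarz Lemma, \cite{GS}, a Schwarz-Pick Lemma, \cite{BS}, and a Cartan rigidity theorem, \cite{GV}. Gal, Gonz\'alez-Cervantes and Sabadini studied a notion of subordination defined through a formal composition of power series, rather than through the inclusion of images, \cite{GGS1}, and obtained a Riemann Mapping Theorem within the class of slice preserving functions, whose images are symmetric about the real axis, \cite{GGS2}. Gentili and Sarfatti, \cite{GSa}, proved the Landau-Toeplitz Theorem after replacing the diameter by a \emph{regular diameter}, built from the power series of the function, and Wang, \cite{Wang}, proved it for the diameters of the images of single slices.

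In this paper we work with the images themselves, as subsets of $\rr^4$. Our main result is that the second half of Theorem \ref{classical} holds for every injective slice regular function. We denote by $\de$ the slice derivative; symmetric slice domains, of which $\B$ is the basic example, are recalled in Section \ref{prel}.

\begin{teo}[Subordination for slice regular functions]\label{Imain}
Let $U\subset\HH$ be a bounded symmetric slice domain and let $t\in U\cap\rr$. Let $f$ and $g$ be slice regular on $U$, with $f$ injective, $g(t)=f(t)$ and $g(U)\subseteq f(U)$. Then
\[
|\de g(t)|\le|\de f(t)|.
\]
Moreover, $\de g(t)=\de f(t)$ only if $g=f$.
\end{teo}

\noindent Neither function is required to preserve a slice, and $f(U)$ need not have any symmetry. For $U=\B$ we also describe the case $|\de g(0)|=|\de f(0)|$, see Theorem \ref{ball}. An immediate consequence is the uniqueness part of the Riemann Mapping Theorem, with the classical normalization.

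\begin{cor}[Uniqueness of the Riemann map]
Given a domain $\Omega\subseteq\HH$ and a point $c\in\Omega$, there is at most one slice regular bijection $f:\B\to\Omega$ with $f(0)=c$ and $\de f(0)>0$. If it exists, it maximizes $|\de g(0)|$ among all slice regular functions $g:\B\to\Omega$ with $g(0)=c$.
\end{cor}

The proof rests on a substitute for $f^{-1}\circ g$. We show that the equation $f(x+yI)=g(u+vI)$, with the \emph{same} unspecified imaginary unit $I$ on both sides, defines a two-valued holomorphic self-map of a plane domain. The quadratic form that detects this equation is the one behind the symmetrization of a slice regular function, \cite{libro}, and was used by Bisi and Winkelmann, \cite{BW}, to study omitted values. Once the two-valued map is constructed, we apply to it the iteration argument of H.~Cartan, \cite{Cartan}, and the Schwarz Lemma for the spectral radius, \cite{Glob,RW}.

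A second application concerns coefficients. Xu and Ren, \cite{XR}, proved the estimate $|a_n|\le|a_1|$ under the analytic hypothesis that $q\,\de f(q)$ be slice starlike (see also \cite{GoV}); under the geometric hypothesis that the image be convex, they obtained a covering theorem. We prove the geometric statement, in the stronger form due in the complex case to Rogosinski, \cite{Rog}.

\begin{teo}[Loewner-Rogosinski for slice regular functions]
Let $f(q)=\sum_{n\ge0}q^na_n$ be an injective slice regular function on $\B$ with convex image. If $g(q)=\sum_{n\ge0}q^nb_n$ maps $\B$ into $f(\B)$ and $b_0=a_0$, then $|b_n|\le|a_1|$ for all $n\ge1$. In particular $|a_n|\le|a_1|$ for all $n\geq1$.
\end{teo}

In view of these results one could expect the inclusion \eqref{c1} to extend as well, and the substitutes for the diameter introduced in \cite{GSa,Wang} to be only a technical device. Both expectations are wrong.

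\begin{teo}
\begin{enumerate}
\item There exist $r\in(0,1)$ and slice regular polynomials $f,g$, injective on $\B$, such that $g(0)=f(0)$ and $g(\B)\subseteq f(\B)$, but $g(r\B)\not\subseteq f(r\B)$.
\item There exist $r\in(0,1)$ and a slice regular polynomial $f$, injective on $\B$, such that $\Diam f(\B)=2$ and $\Diam f(r\B)>2r$.
\end{enumerate}
\end{teo}

\noindent We make no claim about the existence of Riemann maps, and we do not settle the Bieberbach problem for general injective slice regular functions, raised in \cite{GGS1}.

\section{Preliminaries}\label{prel}

We identify $\HH$ with $\rr^4$ by means of the basis $1,i,j,k$, so that the scalar product is $\langle p,q\rangle=\RRe(p\bar q)=\RRe(\bar qp)$. Let $\s=\{I\in\HH: I^2=-1\}$, which is the set of quaternions with modulus $1$ and real part $0$, and let $L_I=\rr+\rr I$ for $I\in\s$. To avoid confusion with the quaternion $i$, the imaginary unit of $\cc$ is denoted by $\iota$. For $z=x+\iota y\in\cc$ and $I\in\s$ we write
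\[
z_I=x+yI .
\]

A domain $U\subseteq\HH$ is a \emph{symmetric slice domain} if it meets $\rr$ and if the set $D=\{z\in\cc: z_I\in U\}$ is connected and does not depend on $I\in\s$. The letter $D$ will always denote the plane domain associated with $U$ in this way. If $U=\B$, then $D=\D$.

\begin{defn}
A function $f:U\to\HH$ is {\em slice regular}, or simply {\em regular}, if for each $I\in\s$ the map $(x,y)\mapsto f(x+yI)$ is of class $C^1$ and is annihilated by $\frac{\partial}{\partial x}+I\frac{\partial}{\partial y}$. Its {\em slice derivative} is $\de f=\frac{\partial f}{\partial x}$.
\end{defn}

\noindent The regular functions on a ball centered at $0$ are the sums of the series $\sum_{n\ge0}q^na_n$, with $a_n\in\HH$, that converge there, \cite{GS}. Let $\HH_\cc=\HH+\iota\HH\cong\cc^4$. We will use the Representation Formula of \cite{ext} in the following form, \cite{GP}.

\begin{teo}[Representation Formula]
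If $f$ is regular on a symmetric slice domain $U$, there is a unique holomorphic map $F=F_1+\iota F_2:D\to\HH_\cc$, with $F_1,F_2$ taking values in $\HH$, such that
\[
f(z_I)=F_1(z)+IF_2(z)\qquad\text{for all } z\in D,\ I\in\s .
\]
\end{teo}

\noindent The map $F$ is called the \emph{stem function} of $f$. On $D\cap\rr$ we have $F=f$ and $F'=\de f$. Hence $f$ is continuous, and it is determined by its values on $U\cap\rr$ (Identity Principle). If $f(q)=\sum q^na_n$ near $0$, then $F(z)=\sum z^na_n$ near $0$.

Let $N:\HH_\cc\to\cc$ be the sum of the squares of the four complex coordinates. It is a holomorphic quadratic form, and for $A,B\in\HH$
\[
N(A+\iota B)=|A|^2-|B|^2+2\iota\langle A,B\rangle .
\]

\begin{lem}\label{null}
Let $f,g$ be regular on $U$, with stem functions $F,G$, and let $z,w\in D$. Then $N(F(z)-G(w))=0$ if and only if there exists $I\in\s$ such that $f(z_I)=g(w_I)$.
\end{lem}

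\begin{proof}
Write $F(z)-G(w)=A+\iota B$, so that $f(z_I)-g(w_I)=A+IB$. If $B=0$, both conditions say that $A=0$. If $B\ne0$, the only quaternion $I$ with $A+IB=0$ is $I=-AB^{-1}$. It has modulus $|A|/|B|$ and real part $-\langle A,B\rangle/|B|^2$, so it belongs to $\s$ exactly when $N(A+\iota B)=0$.
\end{proof}

The last preliminary result is known (see \cite{Alt} for a more general statement). We include the short proof.

\begin{pro}\label{inj}
If $f$ is regular and injective on $U$, then $f(U)$ is open, $f:U\to f(U)$ is a homeomorphism, and $\de f(t)\neq0$ for all $t\in U\cap\rr$.
\end{pro}

\begin{proof}
The first two assertions follow from the invariance of domain. For the third one we may assume $t=0$. If $\de f(0)=0$, then $F(z)=f(0)+z^ma_m+O(z^{m+1})$ with $m\ge2$ and $a_m\neq0$. For $\varepsilon>0$ set $c_\varepsilon=f(0)+\varepsilon^ma_m$. As $\varepsilon\to0$,
\[
\varepsilon^{-2m}N\big(F(\varepsilon\zeta)-c_\varepsilon\big)\longrightarrow|a_m|^2(\zeta^m-1)^2
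\]
locally uniformly in $\zeta\in\cc$. By the Hurwitz Theorem, for small $\varepsilon$ the function $N(F-c_\varepsilon)$ has zeros $z',z''$ with $z'/\varepsilon$ close to $1$ and $z''/\varepsilon$ close to $e^{2\pi\iota/m}$, whence $\RRe z'\ne\RRe z''$. Lemma \ref{null}, with $g\equiv c_\varepsilon$, gives $I,J\in\s$ such that $f(z'_I)=c_\varepsilon=f(z''_J)$. This contradicts injectivity.
\end{proof}

\section{The Subordination Theorem for regular functions}\label{secmain}

A real translation of the variable preserves regularity, so we may take the base point to be $0$. Throughout this section $U$ is a symmetric slice domain containing $0$, and $f,g$ are regular functions on $U$, with stem functions $F,G$, such that
\begin{equation}\label{hyp}
f\ \text{is injective},\qquad g(0)=f(0),\qquad g(U)\subseteq f(U).
\end{equation}
We set $a=\de f(0)$, which is not zero by Proposition \ref{inj}, and $b=\de g(0)$. Let $\rho=|b|/|a|$, and let $\gamma\in[0,\pi]$ be the angle between $a$ and $b$ (with $\gamma=0$ if $b=0$). Finally, consider the holomorphic function
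\[
\Phi(z,w)=N\big(F(z)-G(w)\big),\qquad (z,w)\in D\times D .
\]
Its zero set will play the role of the graph of $f^{-1}\circ g$.

\begin{pro}\label{two}
Under the assumptions \eqref{hyp} the following hold.
\begin{enumerate}
\item For every $w\in D$ the function $\Phi(\cdot,w)$ has exactly two zeros $z_1(w),z_2(w)$ in $D$, counted with multiplicity.
\item If $\varphi$ is holomorphic in $D$, then so is
\[
T\varphi(w)=\frac{\varphi(z_1(w))+\varphi(z_2(w))}{2}.
\]
\item As $w\to0$, the unordered pair $\{z_1(w)/w,\,z_2(w)/w\}$ tends to $\{\rho e^{\iota\gamma},\rho e^{-\iota\gamma}\}$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix $w_0\in D$ and a closed disc $\Delta\subset D$ centered at $w_0$. The set
\[
K=\{g(w_I): w\in\Delta,\ I\in\s\}
\]
is a compact subset of $f(U)$. By Proposition \ref{inj}, $f^{-1}(K)$ is a compact subset of $U$, and therefore
\[
C=\{\RRe q\pm\iota|\IIm q| : q\in f^{-1}(K)\}
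\]
is a compact subset of $D$. If $w\in\Delta$ and $\Phi(z,w)=0$, then by Lemma \ref{null} there is $I\in\s$ with $f(z_I)=g(w_I)\in K$, so that $z\in C$. Thus all the zeros of the functions $\Phi(\cdot,w)$, $w\in\Delta$, lie in $C$. In particular none of these functions vanishes identically, and each has finitely many zeros.

Surround the distinct zeros of $\Phi(\cdot,w_0)$ by pairwise disjoint closed discs $\Delta_1,\dots,\Delta_l\subset D$ centered at them. For $w$ close to $w_0$, the function $\Phi(\cdot,w)$ has no zeros in the part of $C$ outside the interiors of these discs, by compactness. In each $\Delta_h$ it has as many zeros as $\Phi(\cdot,w_0)$, by the Rouch\'e Theorem. Hence the number of zeros is locally constant in $w$, and so it is constant on the connected set $D$.

We compute this number at $w=0$. If $\Phi(z,0)=0$, then $f(z_I)=g(0)=f(0)$ for some $I$, and injectivity gives $z=0$. This zero is double, because
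\[
\Phi(z,0)=N\big(za+O(z^2)\big)=|a|^2z^2+O(z^3).
\]
This proves the first statement. The second one follows from the formula
\[
T\varphi(w)=\frac1{4\pi\iota}\sum_{h=1}^l\int_{\partial\Delta_h}\varphi(z)\,\frac{\partial_z\Phi(z,w)}{\Phi(z,w)}\,dz,
\]
valid for $w$ near $w_0$. For the third one, observe that as $w\to0$
\[
w^{-2}\Phi(w\zeta,w)\longrightarrow N(\zeta a-b)=|a|^2\zeta^2-2\langle a,b\rangle\zeta+|b|^2
\]
locally uniformly in $\zeta\in\cc$. The roots of the limit are $\rho e^{\pm\iota\gamma}$. By the Hurwitz Theorem they are approximated by two zeros (counted with multiplicity) of $\zeta\mapsto\Phi(w\zeta,w)$, and by the first statement there are no other zeros.
\end{proof}

The linear operator $T$ replaces the composition operator with symbol $f^{-1}\circ g$. Unlike the regular functions we started from, it can be iterated.

\begin{teo}[Subordination for regular functions]\label{main}
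Let $U$ be bounded and let $f,g$ satisfy \eqref{hyp}. Then
\begin{equation}\label{der}
|\de g(0)|\le|\de f(0)|.
\end{equation}
If $\de g(0)=\de f(0)$, then $g=f$.
\end{teo}

\begin{proof}
Let $\|\cdot\|$ be the supremum norm on $D$. Clearly $\|T\varphi\|\le\|\varphi\|$ for every bounded holomorphic function $\varphi$ on $D$. By the Cauchy estimates, for each $n\geq0$ the $n$-th Taylor coefficient at $0$ of the iterate $T^k\varphi$ is then bounded independently of $k$. Moreover, Proposition \ref{two} shows that
\begin{equation}\label{lead}
\varphi(z)=cz^n+O(z^{n+1})\quad\Longrightarrow\quad T\varphi(w)=c\,\mu_nw^n+O(w^{n+1}),\qquad \mu_n=\rho^n\cos n\gamma .
\end{equation}

Since $D$ is bounded, we can take $\varphi(z)=z^n$. The $n$-th coefficient of $T^k\varphi$ is $\mu_n^k$, hence $|\mu_n|\le1$ for all $n$. For each $n$, at least one of the numbers $|\cos n\gamma|$ and $|\cos2n\gamma|$ is at least $1/2$. Thus $\rho^n\le2$ for infinitely many $n$, and $\rho\le1$. This is \eqref{der}.

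Suppose now that $b=a$. Then $\rho=1$, $\gamma=0$, and $\mu_n=1$ for all $n$. We claim that $T\varphi=\varphi$ for every bounded holomorphic $\varphi$. Otherwise $T\varphi-\varphi=cw^m+O(w^{m+1})$ for some $m\geq 0$ and $c\ne0$, and \eqref{lead} gives
\[
T^k\varphi-\varphi=\sum_{h=0}^{k-1}T^h(T\varphi-\varphi)=kc\,w^m+O(w^{m+1}),
\]
which is impossible for large $k$. Applying the claim to $z$ and to $z^2$, we get
\[
z_1(w)+z_2(w)=2w,\qquad z_1(w)^2+z_2(w)^2=2w^2,
\]
that is, $z_1(w)=z_2(w)=w$. Hence $\Phi(w,w)=0$ for all $w\in D$. For real $w$ this reads $|f(w)-g(w)|^2=0$, and the Identity Principle yields $g=f$.
\end{proof}

\noindent Boundedness cannot simply be omitted, as the functions $f(q)=q$ and $g(q)=2q$ on $\HH$ show. No boundedness is required of $f(U)$.

\begin{cor}[Uniqueness of the Riemann map]\label{uniq}
Let $U$ be bounded, and let $f,g:U\to\Omega$ be regular bijections onto the same domain, with $f(0)=g(0)$. Then $|\de f(0)|=|\de g(0)|$. If $\de g(0)$ is a positive multiple of $\de f(0)$, then $f=g$.
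\end{cor}

\begin{proof}
Inequality \eqref{der} holds for both the pairs $(f,g)$ and $(g,f)$, so the two moduli are equal. Under the last assumption the two derivatives are then equal, and Theorem \ref{main} applies.
\end{proof}

\noindent Consequently, if $\Omega$ is the image of an injective regular function $f$ on $\B$ and $c=f(0)$, the number $R(\Omega,c)=|\de f(0)|$ depends only on $\Omega$ and $c$. This \emph{regular conformal radius} increases with $\Omega$, and it is the best constant in the Schwarz Lemma for regular functions $g:\B\to\Omega$ with $g(0)=c$. For instance, $q(1-q)^{-2}$ maps $\B$ bijectively onto $\HH\setminus(-\infty,-1/4]$, so every regular $g$ with $g(0)=0$ that omits this half-line satisfies $|\de g(0)|\le1$. Targets without any prescribed symmetry are given by the functions $q+\sum_{n\ge2}q^na_n$ with $\sum n|a_n|\le1$, all of which are injective on $\B$, \cite{XR}.

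On the ball we can say what remains of the inclusion \eqref{c1}, and describe the case of equality in \eqref{der}.

\begin{teo}\label{ball}
Let $U=\B$ and let $f,g$ satisfy \eqref{hyp}. Then
\begin{equation}\label{spec}
|z_1(w)|\le|w|\quad\text{and}\quad|z_2(w)|\le|w|\qquad\text{for all } w\in\D .
\end{equation}
In particular, if $x^2+y^2\le r^2<1$, then $g(x+y\s)$ meets $f(r\overline\B)$, and $g([-r,r])\subseteq f(r\overline\B)$.

Equality holds in \eqref{der} if and only if there is $\theta\in\rr$ with the following property: for every $w\in\D$ there exists $I\in\s$ such that $g(w_I)=f(e^{I\theta}w_I)$. In this case one can take $\theta=\gamma$.
\end{teo}

\begin{proof}
The function $T(z^n)$ is bounded by $1$ and, by \eqref{lead}, vanishes at $0$ to order at least $n$. The classical Schwarz Lemma gives $|z_1(w)^n+z_2(w)^n|\le2|w|^n$. For fixed $w\ne0$, the Taylor series in $\tau$ of
\[
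\frac1{1-z_1(w)\tau}+\frac1{1-z_2(w)\tau}
\]
therefore converges for $|\tau|<1/|w|$. The poles of the two terms cannot cancel, so \eqref{spec} follows (for $w=0$ both zeros are $0$). The next assertion is a consequence of \eqref{spec} and Lemma \ref{null}.

Suppose $\rho=1$. The function $P=z_1z_2=2(Tz)^2-T(z^2)$ is holomorphic, $|P(w)/w^2|\le1$ by \eqref{spec}, and $P(w)/w^2\to1$ as $w\to0$. By the maximum principle $P(w)=w^2$. Together with \eqref{spec}, this shows that $z_1(w)/w$ and $z_2(w)/w$ are conjugate numbers of modulus $1$. Their sum is a real-valued holomorphic function on $\D\setminus\{0\}$, hence it equals its limit $2\cos\gamma$ at the origin. Thus the two zeros are $e^{\pm\iota\gamma}w$, and Lemma \ref{null} gives the stated property with $\theta=\gamma$.

Conversely, that property implies that $e^{\iota\theta}w$ is one of the two zeros for every $w$. Then $\rho=1$ by the third statement of Proposition \ref{two}.
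\end{proof}

\section{The convex case}

Theorem \ref{main} involves only the images of the two functions. It can therefore be applied to any regular function whose values are known to stay in $f(\B)$, and convexity provides many such functions. The averaging used below is Rogosinski's, \cite{Rog}.

\begin{teo}[Loewner-Rogosinski for regular functions]\label{convex}
Let $f(q)=\sum_{n\ge0}q^na_n$ be regular and injective on $\B$, with $f(\B)$ convex. Let $g(q)=\sum_{n\ge0}q^nb_n$ be regular on $\B$, with $g(\B)\subseteq f(\B)$ and $b_0=a_0$. Then
\[
|b_n|\le|a_1|\qquad\text{for all } n\ge1 .
\]
In particular $|a_n|\le|a_1|$ for all $n\ge1$. These estimates are sharp for every $n$.
\end{teo}

\begin{proof}
Fix $n\ge1$ and consider the function
\[
g_n(q)=\sum_{m\ge0}q^mb_{mn},
\]
which is regular on $\B$. Given $q\in\B\cap L_I$, choose $p\in\B\cap L_I$ with $p^n=q$, and let $\omega=e^{2\pi I/n}$. Since $\omega$ and $p$ commute,
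\[
\frac1n\sum_{h=0}^{n-1}g(\omega^hp)=\sum_{l\ge0}\Big(\frac1n\sum_{h=0}^{n-1}\omega^{hl}\Big)p^lb_l=g_n(q).
\]
Thus $g_n(q)$ is a convex combination of points of $f(\B)$, and $g_n(\B)\subseteq f(\B)$. As $g_n(0)=f(0)$ and $\de g_n(0)=b_n$, Theorem \ref{main} gives $|b_n|\le|a_1|$. The choice $g=f$ gives $|a_n|\le|a_1|$.

The function $q(1-q)^{-1}=\sum_{n\ge1}q^n$ maps $\B$ bijectively onto the half-space $\{\RRe q>-1/2\}$, and gives equality for all $n$.
\end{proof}

\begin{oss}
Up to this point, the multiplication of $\HH$ has been used only inside single slices, in the Representation Formula, and to solve the equation $A+IB=0$ in Lemma \ref{null}. All of this is available over the octonions, \cite{GP}. The results of the last two sections thus hold, with the same proofs, for octonionic slice regular functions.
\end{oss}

\section{Counterexamples to the Lindel\"of and Landau-Toeplitz estimates}

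Both examples of this section are small perturbations of a linear map. The first one shows that Theorem \ref{ball} cannot be improved to the inclusion \eqref{c1}.

\begin{teo}\label{noincl}
Let $r=1/\sqrt2$. There exist regular polynomials $f,g$, injective on $\B$, such that $f(0)=g(0)=0$ and $g(\B)\subseteq f(\B)$, but $g(r\B)\not\subseteq f(r\B)$.
\end{teo}

\begin{proof}
Let $p(q)=-\frac7{16}-q^2-\frac12q^4$. For $x=x_0+x_1i+x_2j+x_3k$ and $\eta>0$ set
\[
\Lambda(x)=(x_2-r)^2+x_3^2+\eta\RRe p(x).
\]
If $|x|=1$ and $c=2x_0^2-1$, then $\RRe p(x)=\frac1{16}-c-c^2$. At the points of $\partial\B$ where $x_2=r$ and $x_3=0$ we have $c\in[-1,0]$, hence $\RRe p(x)\ge\frac1{16}$. By compactness we can fix $\eta>0$ such that $\Lambda>0$ on $\partial\B$. On the other hand
\[
\Lambda(rj)=\eta\Big(-\frac7{16}+\frac12-\frac18\Big)=-\frac\eta{16}<0 .
\]
Consider the regular polynomials
\[
\varphi(q)=q\Big(r^2+2rqj-\frac12q^2+\eta p(q)\Big),\qquad f(q)=q+\varepsilon\varphi(q),\qquad g(q)=qi+\frac\varepsilon2q^3i .
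\]
For small $\varepsilon>0$, both $f$ and $g$ are injective on $2\B$, and $g(\overline\B)\subset f(2\B)$. So $h=f^{-1}\circ g$ is well defined on $\overline\B$. Writing $x=qi$ we have, uniformly on $\overline\B$,
\[
h(q)=x+\varepsilon\Big(\frac12q^3i-\varphi(x)\Big)+O(\varepsilon^2).
\]
Since $|q|=|x|$ and $\RRe q=x_1$,
\[
\Big\langle\frac12q^3i,x\Big\rangle=|x|^2\Big(x_1^2-\frac{|x|^2}2\Big),\qquad
\langle\varphi(x),x\rangle=|x|^2\Big(r^2-2rx_2-x_0^2+\frac{|x|^2}2+\eta\RRe p(x)\Big).
\]
It follows that
\[
|h(q)|^2=|q|^2\big(1-2\varepsilon\Lambda(qi)\big)+O(\varepsilon^2).
\]
For small $\varepsilon$ we therefore have $|h|<1$ on $\partial\B$. The map $h$ is open on $\B$, so $|h|$ has no interior maximum and $h(\overline\B)\subset\B$. This means that $g(\overline\B)\subset f(\B)$. At $q=rk$ we have $qi=rj$, hence $|h(rk)|>r$ for small $\varepsilon$. By continuity $|h(q)|>r$ for some $q\in r\B$, and then $g(q)\notin f(r\B)$.
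\end{proof}

We turn to the Euclidean diameter. The estimate $|\de f(0)|\le\frac12\Diam f(\B)$ is true, since it already holds for the diameters of the images of the slices, \cite{Wang}. The estimate for $\Diam f(r\B)$ fails because of a second order effect, which we now compute.

\begin{lem}\label{width}
Let $\alpha$ and $\beta$ be regular in a neighborhood of $\overline\B$, with $\alpha$ even and $\beta$ odd, and let $f_\varepsilon(q)=q+\varepsilon\alpha(q)+\varepsilon^2\beta(q)$. For $q\ne0$ and $e=q/|q|$, let $X(q)$ be the vector orthogonal to $e$ such that $\langle X(q),v\rangle=\langle d\alpha_q(v),e\rangle$ for all $v\perp e$, where $d\alpha$ is the real differential. Set
\[
W(q)=|X(q)|^2+2\RRe\big(q^{-1}\beta(q)\big).
\]
Then, for each fixed $r\in(0,1]$, as $\varepsilon\to0^+$,
\[
\frac{\Diam f_\varepsilon(r\B)}{r}=2+\varepsilon^2\max_{|q|=r}W(q)+O(\varepsilon^3).
\]
\end{lem}

\begin{proof}
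For $|e|=1$ let $H(e)=\sup_{q\in r\B}\langle f_\varepsilon(q),e\rangle$. The diameter of $f_\varepsilon(r\B)$ is the maximum over $e$ of $H(e)+H(-e)$. The function $\langle f_\varepsilon,e\rangle$ is harmonic on each slice, so $H(e)$ is its maximum on the sphere $|q|=r$. Write a point of this sphere as $q=re+d$, so that $\langle d,e\rangle=-|d|^2/(2r)$. By the Taylor formula, uniformly in $e$,
\[
\langle f_\varepsilon(q),e\rangle=r+\varepsilon\langle\alpha(re),e\rangle+\varepsilon^2\langle\beta(re),e\rangle-\frac{|d|^2}{2r}+\varepsilon\langle X(re),d\rangle+O(\varepsilon|d|^2+\varepsilon^2|d|).
\]
A comparison with $d=0$ shows that $d=O(\varepsilon)$ at a maximum point. The sum $-|d|^2/(2r)+\varepsilon\langle X(re),d\rangle$ is at most $\varepsilon^2r|X(re)|^2/2$, and it attains this value up to $O(\varepsilon^3)$ at the point near $re$ for which the component of $d$ orthogonal to $e$ is $\varepsilon rX(re)$. Hence
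\[
H(e)=r+\varepsilon\langle\alpha(re),e\rangle+\frac{\varepsilon^2r}2W(re)+O(\varepsilon^3).
\]
By the parity assumptions $\langle\alpha(re),e\rangle$ is odd in $e$, while $X$ and $W$ are even. Thus $H(e)+H(-e)=2r+\varepsilon^2rW(re)+O(\varepsilon^3)$.
\end{proof}

It remains to choose $\alpha$ and $\beta$ so that $W$ violates the maximum principle. Let $\kappa$ be an even function, holomorphic in a neighborhood of $\overline\D$, with real Taylor coefficients. For $z=x+\iota y$ we set
\begin{equation}\label{upsi}
u(z)=\RRe\kappa'(z),\qquad\psi(z)=\frac{\IIm\kappa(z)}y,\qquad E(z)=\max\{u(z)^2-\psi(z)^2,\,0\},
\end{equation}
where $\psi$ is extended continuously by $\psi=u$ on the real axis. The continuous functions $\psi^2$ and $E$ are invariant under $z\mapsto\bar z$ and $z\mapsto-z$. Moreover $E$ vanishes on both coordinate axes, because $u=\psi=0$ on the imaginary one.

\begin{lem}\label{choice}
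One can choose $\kappa$ and $z_0\in\D\setminus\{0\}$ in such a way that, if $\omega$ denotes the harmonic measure of $\D$ at $z_0$,
\[
M=\psi(z_0)^2-\int_{\partial\D}\psi^2\,d\omega-4\int_{\partial\D\cap\{xy<0\}}E\,d\omega>0 .
\]
\end{lem}

\begin{proof}
For $\delta\in(0,1)$ and a positive integer $m$, let
\[
\Gamma(\zeta)=\zeta+\frac\delta{1+\zeta},\qquad\kappa(z)=-\frac1m\Gamma(\zeta),\quad\text{where}\quad\zeta=\frac m2(1-z^2).
\]
On $\overline\D$ we have $\RRe\zeta\ge0$, so $\kappa$ is admissible. Since $\IIm\zeta=-mxy$,
\[
u(z)=\RRe\big(z\Gamma'(\zeta)\big),\qquad\psi(z)=x\Psi(\zeta),\quad\text{where}\quad\Psi(\zeta)=1-\frac\delta{|1+\zeta|^2}.
\]
In particular $|u|$ and $|\psi|$ are bounded by $2$ on $\overline\D$.

Introduce the variable $\lambda$ by $z^2=(m-\lambda)/(m+\lambda)$, so that $\zeta=m\lambda/(m+\lambda)$. The map $z\mapsto\lambda$ is a proper holomorphic map of $\D$ onto the right half-plane, and $u^2,\psi^2$ are functions of $\lambda$. Let $z_0$ be a point corresponding to $\lambda_0=\frac14-\iota$. On the boundary we write $\lambda=\iota\tau$. The condition $xy<0$ becomes $\tau>0$, and $\omega$ is carried to the harmonic measure of the half-plane at $\lambda_0$, namely
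\[
d\nu=\frac1{4\pi}\,\frac{d\tau}{\frac1{16}+(1+\tau)^2}.
\]
For fixed $\lambda$ and $m\to\infty$ we have $z^2\to1$ and $\zeta\to\lambda$. Thus $\psi^2\to\Psi(\lambda)^2$ and $u^2\to V(\lambda)^2$, where $V=\RRe\Gamma'$. By dominated convergence, $M$ tends to
\[
M_\infty=\Psi(\lambda_0)^2-\int_\rr\Psi(\iota\tau)^2\,d\nu-4\int_0^\infty\max\{V(\iota\tau)^2-\Psi(\iota\tau)^2,\,0\}\,d\nu .
\]
Now
\[
\Psi(\iota\tau)=1-\frac\delta{1+\tau^2},\qquad V(\iota\tau)-\Psi(\iota\tau)=\frac{2\delta\tau^2}{(1+\tau^2)^2}.
\]
Therefore $M_\infty=2\delta L+O(\delta^2)$ as $\delta\to0$, with
\[
L=-\frac1{|1+\lambda_0|^2}+\int_\rr\frac{d\nu}{1+\tau^2}-8\int_0^\infty\frac{\tau^2\,d\nu}{(1+\tau^2)^2}.
\]
The first integral is the value at $\lambda_0$ of the bounded harmonic function $\RRe\frac1{1+\lambda}$. Hence the first two terms add up to $\RRe\lambda_0/|1+\lambda_0|^2=4/41$. For $\tau>0$ we have $(1+\tau)^2\ge4\tau$, so $d\nu\le d\tau/(16\pi\tau)$, and
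\[
8\int_0^\infty\frac{\tau^2\,d\nu}{(1+\tau^2)^2}\le\frac1{2\pi}\int_0^\infty\frac{\tau\,d\tau}{(1+\tau^2)^2}=\frac1{4\pi}.
\]
Thus $L\ge\frac4{41}-\frac1{4\pi}>0$. It suffices to take first $\delta$ small and then $m$ large.
\end{proof}

\begin{teo}[Failure of the Landau-Toeplitz Theorem for the Euclidean diameter]\label{noLT}
There exist $r\in(0,1)$ and a regular polynomial $f$, injective on $\B$, such that
\[
\Diam f(\B)=2\qquad\text{and}\qquad\Diam f(r\B)>2r .
\]
\end{teo}

\begin{proof}
Let $\kappa$, $z_0$ and $M$ be as in Lemma \ref{choice}. We apply Lemma \ref{width} with
\[
\alpha(q)=\kappa(q)j,\qquad\beta(q)=q\big(A(q)+B(q)i\big),
\]
where $\kappa(q)$ is defined by the Taylor series of $\kappa$, and $A,B$ are even polynomials with real coefficients, to be chosen.

Let $q=z_I$ be non-real and let $e=q/|q|$. The orthogonal complement of $e$ is the orthogonal sum of $\rr Ie$ and $L_I^\perp$. In the first direction $d\alpha_q(Ie)=Ie\,\kappa'(q)j$, so
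\[
\langle X(q),Ie\rangle=\RRe\big(I\kappa'(q)j\big)=-u(z)\langle I,j\rangle .
\]
Next, $\kappa(q)=\RRe\kappa(z)+\psi(z)\IIm q$, and $\RRe q$, $|\IIm q|$ are stationary in the directions $v\in L_I^\perp$. For such $v$ we get $d\alpha_q(v)=\psi(z)vj$ and
\[
\langle X(q),v\rangle=-\psi(z)\langle v,ej\rangle .
\]
Left multiplication by $e$ is an isometry preserving $L_I$, so the component of $ej$ in $L_I^\perp$ has squared length $1-\langle I,j\rangle^2$. Altogether
\begin{equation}\label{W}
W(z_I)=\psi(z)^2+\langle I,j\rangle^2\big(u(z)^2-\psi(z)^2\big)+2\RRe A(z)-2\langle I,i\rangle\IIm B(z).
\end{equation}
By continuity this also holds for real $z\neq0$.

On $\partial\D$ consider the continuous functions
\[
h_1=-\psi^2-2E,\qquad h_2=2E\sgn(xy).
\]
By the symmetries noted after \eqref{upsi}, the Fourier series of $h_1$ involves only the functions $\cos2l\theta$, and that of $h_2$ only the functions $\sin2l\theta$. Fix $\eta\in(0,M/4)$. By the Fej\'er Theorem we can choose $A$ and $B$ so that
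\[
|2\RRe A-h_1|\le\eta\quad\text{and}\quad|-2\IIm B-h_2|\le\eta\qquad\text{on }\partial\D .
\]
Let $|z|=1$ and $s=|\langle I,i\rangle|$. Since $\langle I,j\rangle^2\le1-s^2$, formula \eqref{W} gives
\[
W(z_I)\le(1-s^2)E(z)-2E(z)+2sE(z)+2\eta=-(1-s)^2E(z)+2\eta\le2\eta .
\]
On the other hand, take $z=z_0$ and $I=i$ in \eqref{W}. As $\RRe A$ and $\IIm B$ are harmonic,
\[
W\big((z_0)_i\big)\ge\psi(z_0)^2+\int_{\partial\D}(h_1+h_2)\,d\omega-2\eta=M-2\eta>2\eta .
\]
With $r=|z_0|$ we have proved that $\max_{|q|=r}W>\max_{|q|=1}W$. By Lemma \ref{width},
\[
\Diam f_\varepsilon(r\B)>r\Diam f_\varepsilon(\B)
\]
for all small $\varepsilon>0$. Fix such an $\varepsilon$ for which, in addition, the real differential of $f_\varepsilon$ is within $1/2$ of the identity on $\overline\B$. A Taylor polynomial of $f_\varepsilon$ of high degree is then injective on $\B$ and satisfies the same strict inequality. Multiplying it by a positive constant we obtain $f$.
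\end{proof}

The functions $f$ constructed in Theorems \ref{noincl} and \ref{noLT} can be taken arbitrarily close to the identity in $C^2(\overline\B)$, hence with convex image. Convexity, which suffices for Theorem \ref{convex}, therefore restores neither of the two estimates. In particular, some modification of the diameter, such as those of \cite{GSa,Wang}, is unavoidable in a quaternionic Landau-Toeplitz Theorem.

\end{document}
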